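\documentclass[prd,nofootinbib,preprint]{revtex4}

\usepackage{amsmath,amssymb,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{{\rm\,GeV}}
\newcommand{\MeV}{{\rm\,MeV}}
\newcommand{\Li}{\mathop{\rm Li}\nolimits}

\begin{document}

\title{On a sum-rule evaluation of the hadronic contribution\\
to the muon's $g-2$ from QCD and $\tau$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textit{We determine the leading hadronic contribution to the muon $g-2$
without lattice input and without the disputed normalization of the
$e^+e^-\to\pi^+\pi^-$ cross section. Decays of the $\tau$ allow this, but
their use is limited by isospin breaking in the width and couplings of the
$\rho$. We show that quantum chromodynamics (QCD) fixes the combination that
matters. We derive two inclusive sum rules between the charged and neutral
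spectra at order $\alpha$, together with their leading power correction, and
combine them so that the $\rho$ width and the normalization of the multihadron
channels drop out. The isospin correction becomes $-12.8(2.1)\times10^{-10}$,
where the best determination without a model for the width had an error of
$3.4\times10^{-10}$ and the consensus estimate is about $5\times10^{-10}$. We
obtain $a_\mu^{\rm HVP}=706.7(4.1)\times10^{-10}$.}
\end{abstract}

\maketitle

\section{Introduction}

The anomalous magnetic moment $a_\mu=(g-2)/2$ of the muon is now measured much
more precisely than it can be predicted. The world average
is~\cite{FNAL,WP25}
\be
a_\mu^{\rm exp}=116\,592\,071.5(14.5)\times10^{-11}.
\ee
In the Standard Model (SM), the electromagnetic, weak and hadronic parts add up
to~\cite{WP25}
\be
a_\mu^{\rm SM}=a_\mu^{\rm QED}+a_\mu^{\rm EW}+a_\mu^{\rm had}
  =116\,592\,033(62)\times10^{-11}.
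\ee
Nearly all of this error comes from the leading hadronic vacuum polarization
(HVP), for which the lattice average $713.2(6.1)\times10^{-10}$ is used. The
most precise lattice-based calculation, which takes a small tail from data,
gives~\cite{BMW}
\be\label{bmw}
a_\mu^{\rm HVP}=715.1(3.4)\times10^{-10}.
\ee

A determination of similar quality that does not use the lattice is missing.
Frasca, Ghoshal and Groote~\cite{FGG}, following de Rafael~\cite{deRafael},
proposed a non-local Nambu--Jona-Lasinio model for this purpose and found
$684(75)\times10^{-10}$. Later continuum work uses truncated Dyson--Schwinger
equations~\cite{DSE} or QCD sum rules~\cite{Li}. The latter reach an error of
$23\times10^{-10}$ with the help of one lattice ratio. The dispersive
evaluation has small nominal errors, but the measurements of
$e^+e^-\to\pi^+\pi^-$ disagree so strongly that they are no longer
averaged~\cite{CMD3,WP25}.

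The remaining route is the decay $\tau^-\to\pi^-\pi^0\nu_\tau$~\cite{ADH},
which gives $704.5(6.2)\times10^{-10}$~\cite{WP25}. It needs a correction
$\Delta a_\mu$ for isospin breaking~\cite{CEN,Davier10,LMR}. The radiative
part of this correction has recently been brought under
control~\cite{CCHH,CHV}. The dominant obstacle is now the ratio of the neutral
and charged pion form factors, with an error of
$4.7\times10^{-10}$~\cite{WP25,CHV}. Smaller errors have been quoted, down to
$1.9\times10^{-10}$~\cite{Davier24}, but they rest on a model for the
$\rho^0$--$\rho^\pm$ width difference whose accuracy is not
known~\cite{DMZ,Bashir}. Taking this difference from the measured line shapes,
Davier, Malaescu and Zhang obtain~\cite{DMZ}
\be\label{dmz}
\Delta a_\mu=-12.2(3.4)\times10^{-10}.
\ee

In this article we show that the width difference does not have to be known.
It affects $a_\mu$ through the area under the $\rho$ peak. This area makes up
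four fifths of the vector decay rate of the $\tau$, and isospin breaking in the
inclusive rate is calculable at short distances. The mean neutrino energy gives
a second inclusive relation, which removes the other fifth. Like
Ref.~\cite{FGG}, we use QCD analytically in place of the lattice. Unlike that
work, we take the isospin-symmetric spectrum from experiment.

Several ingredients are known. The operator product expansion (OPE) for $\tau$
decay is that of Ref.~\cite{BNP}, and the inclusive electroweak factor is due
to Refs.~\cite{Sirlin,BL,Erler}. Subtracting a polynomial from a dispersive
kernel and evaluating it in QCD was proposed in Refs.~\cite{GKSN,DH}. Sum rules
have been used to test the $\tau$ and $e^+e^-$ data separately~\cite{Maltman}
and to study isovector--isoscalar mixing~\cite{MW98,MW05}. An inclusive
treatment of isospin breaking is being developed on the lattice~\cite{Bruno}.
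To our knowledge, the sum rules for the charged--neutral difference, their
$1/m_\tau^3$ term and the resulting value of $\Delta a_\mu$ are new.

\section{Basic equations for the sum rules\label{sec2}}

From now on, contributions to $a_\mu$ are given in units of $10^{-10}$ and
branching fractions in percent. We split the electromagnetic current into
$j^3_\mu=\frac12(\bar u\gamma_\mu u-\bar d\gamma_\mu d)$ and an isoscalar part
$j^0_\mu$. The bare, photon-inclusive $R$ ratio splits accordingly,
\be\label{split}
R=R^{33}+2R^{30}+R^{00}.
\ee
Let $dB^-$ be the distribution of the branching fraction for
$\tau^-\to\nu_\tau X(\gamma)$, where $X$ is a non-strange hadronic state of
even $G$ parity. Its variable is $x=q^2/m_\tau^2$ with $q=p_\tau-p_\nu$. The
neutral counterpart, also restricted to even $G$ parity, is defined by
\be
dB^0=2|V_{ud}|^2B_e\,w(x)\,R^{33}(q^2)\,dx,\qquad w(x)=(1-x)^2(1+2x),
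\ee
with $B_e=17.82$ and $|V_{ud}|=0.97367$. It contributes $\int k\,dB^0$ to
$a_\mu$, where
\be\label{kernel}
k(x)=\left(\frac{\alpha m_\mu}{3\pi m_\tau}\right)^2
  \frac{\hat K(q^2)}{2|V_{ud}|^2B_e\,x^2w(x)}
  =0.627\,\frac{\hat K(q^2)}{x^2w(x)},\qquad
\hat K(s)=\int_0^1\frac{3s\,t^2(1-t)\,dt}{m_\mu^2t^2+s(1-t)}.
\ee

\subsection{Zeroth order relation and $G$ parity}
In the isospin limit $dB^-=dB^0$. At order $\alpha$ we cannot compare the two
spectra point by point, but we can compare their integrals with a linear weight
$p(x)$. Since $x=1-2E_\nu/m_\tau$, such a weight acts on the neutrino alone.
After summing over hadrons and photons, the weighted rate is the imaginary part
of a forward amplitude of the $\tau$. It has an expansion in local operators,
as in inclusive heavy-quark decays~\cite{HQE}.

We have to check that the restriction to even $G$ parity preserves this
property. To first order in isospin breaking, the amplitude consists of
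currents acting on the vacuum of isospin-symmetric QCD, with possible photon
vertices on the lepton line. The weak vector current $V$ and $j^3$ are even
under $G$. The axial current $A$, $j^0$ and the mass insertion
$\bar uu-\bar dd$ are odd. Moreover, $V$ and $A$ interfere only if a photon
connects the hadrons to the lepton. Otherwise the hadronic tensor, summed over
states, would be a pseudotensor built from the single vector $q$. Hence there
is no term linear in $m_d-m_u$, and the even rate has three parts.

The first is the sum of all cuts with two vector currents, less the emission of
a real photon by $j^0$. This emission respects isospin and is missing from
$dB^0$ as well, so it cancels in the comparison. The second is real emission by
$j^0$ in axial decays. Its relative order is $\alpha/36\pi<10^{-4}$, and we
neglect it. The third is the even share of the $VA$ interference with one photon
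vertex on $j^0$. It is the only part that the OPE does not fix completely, and
we isolate it below.

\subsection{First order coefficients}
The leading term of the expansion is the rate for
$\tau\to\nu d\bar u(\gamma)$. Give $d$ and $\bar u$ the charges $-c_d$ and
$-c_u$, and the $\tau$ their sum. The correction to the weighted rate, written
as $(\alpha/\pi)\,\Gamma_0\,C[p]$ with $\Gamma_0$ the Born width, is a quadratic
form in $(c_d,c_u)$. It is fixed by its values $C_d$, $C_u$ and $C_0$ at
$(1,0)$, $(0,1)$ and $(1,-1)$. For the physical charges this gives
\be\label{dipoles}
C=(c_d+c_u)(c_dC_d+c_uC_u)-c_dc_uC_0=\frac13C_d+\frac23C_u-\frac29C_0.
\ee
We need the weights $1$ and $y=1-x$. The Born mean of $y$ is $7/10$. With
$H_n=\sum_{j\le n}1/j$ and $H_n^{(2)}=\sum_{j\le n}1/j^2$, the integrals below
follow from
\begin{eqnarray}
\lefteqn{\int_0^1dy\,y^{n-1}\left\{\ln(1-y),\ \ln^2(1-y),\ \Li_2(y),\
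  \ln y\ln(1-y)\right\}}\nonumber\\
  &=&\left\{-\frac{H_n}n,\ \frac{H_n^2+H_n^{(2)}}n,\
  \frac{\pi^2}{6n}-\frac{H_n}{n^2},\
  \frac{H_n}{n^2}+\frac{H_n^{(2)}}n-\frac{\pi^2}{6n}\right\}.
\end{eqnarray}

For $C_0$ only the quark pair radiates. The rate is multiplied by
$1+3\alpha/4\pi$ at every $q^2$, so that $C_0[1]=3/4$ and $C_0[y-7/10]=0$.

For $C_d$ a Fierz rearrangement maps the process to $b\to u\ell\bar\nu$ with
$C_F\alpha_s\to\alpha$, the neutrino taking the place of $\ell$. The spectrum
is $2y^2(3-2y)[1-\alpha G(y)/2\pi]$ with~\cite{JK}
\be
G(y)=\ln^2(1-y)+2\Li_2(y)+\frac{2\pi^2}3+\frac{82-153y+86y^2}{12y(3-2y)}
  +\frac{41-36y+42y^2-16y^3}{6y^2(3-2y)}\ln(1-y).
\ee
Integration yields
\be\label{Cd}
C_d[1]=\frac{25}8-\frac{\pi^2}2,\qquad
C_d[y]=\frac{319}{150}-\frac{7\pi^2}{20},\qquad
C_d\left[y-\frac7{10}\right]=-\frac{73}{1200}.
\ee

For $C_u$ the rearrangement gives a product of scalar currents,
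$(\overline{u^c}P_L\tau)(\bar\nu P_Rd^c)$. The $\tau$ decays to $\bar u$ and a
neutral, spinless $\nu d$ pair of squared mass $zm_\tau^2$, as in $t\to bH^+$.
The spectrum is $12z(1-z)^2[1+\alpha g(z)/2\pi+\alpha c/\pi]$ with~\cite{CD}
\be
g(z)=\frac92-\frac{2\pi^2}3-\frac{2z\ln z}{1-z}
  +\left(\frac2z-5-2\ln z\right)\ln(1-z)-4\Li_2(z).
\ee
The function $g$ refers to a vertex renormalized like the pole mass. In the SM
the photon loop is instead cut off at $M_Z$~\cite{Sirlin}. The constant is
therefore twice the relative self-energy with this cutoff, $c=3L+3/4$, where
$L=\ln(M_Z/m_\tau)$. We find
\be\label{Cu}
C_u[1]=\frac{13}4-\frac{\pi^2}2+c,\qquad
C_u[z]=\frac{137}{100}-\frac{\pi^2}5+\frac25c,\qquad
C_u\left[z-\frac25\right]=\frac7{100}.
\ee
The pair decays isotropically, so the neutrino carries on average half of its
energy. Thus $y$ can be replaced by $(1+z-h)/2$, with
$h=(p_{\bar u}+p_\gamma)^2/m_\tau^2$. Only real emission contributes to
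$C_u[h]$. In terms of $\epsilon=2E_\gamma/m_\tau$, the two tree diagrams give
\be
\frac1{\Gamma_0}\frac{d\Gamma}{dz\,dh\,d\epsilon}=\frac{3\alpha}\pi z
  \left[4(1-z)\left(\frac{1-z+h-\epsilon}{\epsilon h}-\frac1{\epsilon^2}\right)
  +\frac{2(\epsilon-h)^2}{\epsilon h}\right].
\ee
Put $h=uv$ and $z=(1-u)(1-v)$ with $0<u<v<1$. Then $u\le\epsilon\le v$ and
$dz\,dh=(v-u)\,du\,dv$. With $\ell=\ln(v/u)$, and integrating over $v$ at fixed
$u/v$ in the second step, one has
\begin{eqnarray}
C_u[h]&=&3\int du\,dv\,(v-u)z\Big[4(1-z)\big((u+v)\ell-2(v-u)\big)
  +(v-u)(u+v-4h)+2h^2\ell\Big]\nonumber\\
  &=&3\left[\frac{25/18}{30}-\frac{49/225+5/12}{42}+\frac{34/225+7/72}{56}
  -\frac{9/200}{72}\right]=\frac{21}{200}.
\end{eqnarray}
Hence $C_u[y-7/10]=\frac12(7/100-21/200)=-7/400$.

The electronic width, which normalizes $dB^0$, has the correction $C_d[1]$.
Inserting our results into Eq.~(\ref{dipoles}), we obtain
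\be\label{coeffs}
C[1]-C_d[1]=2L+\frac5{12},\qquad
\delta\langle x\rangle=\frac\alpha\pi
  \left(\frac13\cdot\frac{73}{1200}+\frac23\cdot\frac7{400}\right)
  =\frac{23}{720}\,\frac\alpha\pi.
\ee
The first expression reproduces the result of Braaten and Li~\cite{BL} and
checks the calculation. On the neutral side, the factor $1+3\alpha Q_q^2/4\pi$
averaged over $u$ and $d$ is $1+5\alpha/24\pi$, independent of $x$. With the
logarithms resummed, the charged factor is $1.0201(3)$~\cite{BL,Erler}, and the
mixed QCD--QED term lowers it by $0.056\%$~\cite{Chen}. The ratio of the two
factors is
\be\label{S}
S=\frac{1.0201\,(1-0.00056)}{1+5\alpha/24\pi}=1.0190(5),
\ee
where we have enlarged the error to cover the other terms of order
$\alpha\alpha_s$.

The $VA$ interference is the term of Eq.~(\ref{dipoles}) linear in the isoscalar
charge $(c_u-c_d)/2=1/6$. It equals $(C_u[1]-C_d[1])/6=L/2+7/48$. The logarithm
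renormalizes the weak vertex and multiplies every channel alike. How the
remainder is shared between even and odd states depends on long distances.
Equation~(\ref{S}) shares it in proportion to the rates. We assign the error
obtained by moving the lower scale of the logarithm from $m_\tau$ to $m_\rho$,
\be\label{VA}
\frac\alpha{2\pi}\ln\frac{m_\tau}{m_\rho}=1.0\times10^{-3}.
\ee

\subsection{Power corrections}
All terms of pure QCD are common to the two spectra and cancel. This includes
the series in $\alpha_s$, the condensates and the violations of duality. At
order $\alpha$ there is no term in $1/m_\tau$, by the equation of motion of the
$\tau$. The kinetic and magnetic operators at order $1/m_\tau^2$ feel hadrons
only through a vacuum polarization insertion, which is of order $\alpha^2$.
Terms in $\alpha m_q^2/m_\tau^2$ are negligible.

The first hadronic term comes from operators
$(\bar\tau\gamma\tau)(\bar q\gamma q)$, which also describe Pauli interference
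in heavy hadrons~\cite{SV}. They contribute because the Coulomb field of the
$\tau$ induces quark densities $n_q$ at its position. Their coefficients follow
from Pauli blocking. Per color, the spectra of soft $\bar u$ and $d$ are
$12\xi^2d\xi$ and $6\xi^2d\xi$ times the electronic width $\Gamma_e$, with
$\xi=2E/m_\tau$. Filling one helicity state up to the energy $E$ gives the
density $E^3/6\pi^2$ and removes these decays. Half of $n_q$ is left-handed, and
antiquarks count negatively. A soft quark implies $q^2=0$, so the weighted rate
changes by
\be
\delta\Gamma[p]=|V_{ud}|^2\Gamma_e\,p(0)\,\frac{96\pi^2}{m_\tau^3}
  \left(n_u-\frac12n_d\right).
\ee
The isovector part of the bracket is $\frac32n_3$ with $n_3=(n_u-n_d)/2$. The
isoscalar part belongs to the $VA$ interference. The operator conserves
chirality, so half of the isovector part belongs to the vector currents. Linear
response to a static unit charge gives
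\be
n_3(r)=\frac\alpha{12\pi^2}\int ds\,R^{33}(s)\,\frac{e^{-r\sqrt s}}r.
\ee
The perturbative part of $R^{33}$ is already contained in the leading term. For
the rest, the $1/r$ singularity vanishes because the current correlator has no
operator of dimension two. What remains at $r=0$ is
$n_3=-\alpha\mu^3/12\pi^2$, with
\be
\mu^3=\lim_{r\to0}\int ds\,\sqrt s\,e^{-r\sqrt s}
  \left[R^{33}(s)-R^{33}_{\rm pert}(s)\right].
\ee

We now define $\delta B=dB^0-dB^-/S$ and $B_V=\int dB^-$. Collecting terms, for
every linear weight we arrive at
\be\label{sumrule}
\int p\,\delta B=-\frac{23}{720}\,\frac\alpha\pi\,p'B_V
  +6\alpha|V_{ud}|^2B_e\,p(0)\,\frac{\mu^3}{m_\tau^3}
  +O\left(\frac{\alpha\Lambda^4}{m_\tau^4}\right),
\ee
where $\Lambda$ is a hadronic scale and $S$ carries the errors of
Eqs.~(\ref{S}) and~(\ref{VA}). The weights $1$ and $x$ give the two sum rules.

\section{Solving the sum rules}

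We divide the states into $\pi\pi(\gamma)$ and the rest, which is mostly four
pions and is labelled mh for multihadron. Let $a^\tau=\int k\,dB^-_{\pi\pi}$ be
the $\tau$ integral without any correction. For any $p$ we have the identity
\be\label{master}
\int k\,dB^0_{\pi\pi}=\frac{a^\tau}S+\int p\,\delta B
  +\int(k-p)\,\delta B_{\pi\pi}-\int p\,\delta B_{\rm mh}.
\ee
The second term is given by Eq.~(\ref{sumrule}). We use the two parameters of
$p$ to suppress the last two.

For this we need $B_{\pi\pi}=25.49$, $B_{\rm mh}\simeq6.3$ and a few rounded
characteristics of the measured spectra~\cite{ALEPH,Belle,PDG}. They multiply
only isospin-breaking quantities. The two-pion spectrum has mean
$\langle x\rangle\simeq0.20$ and standard deviation $0.07$, and its mean with
the weight $k$ is $0.16$. The multihadron spectrum has mean $0.60(2)$ and
standard deviation $0.13$. At the $\rho$ peak, $x_\rho=0.190$ and
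$\hat K=0.878$, so that $k(x_\rho)=16.8$. We choose $p$ equal to $k$ at the peak
and zero at the multihadron mean,
\be\label{weight}
p(x)=41\,(0.60-x)=16.8-41\,(x-x_\rho),\qquad
P\equiv\int p\,dB^-_{\pi\pi}\simeq418.
\ee

With this weight the first term of Eq.~(\ref{sumrule}) is $+0.10$. The errors in
Eqs.~(\ref{S}) and~(\ref{VA}) multiply $P$ and give $0.2$ and $0.4$. The second
term of Eq.~(\ref{sumrule}) is $3.2\,\mu^3/{\rm GeV}^3$. To estimate it, take a
narrow $\rho$ and a continuum above $s_0$, with the residue fixed by the absence
of dimension two. Then
\be
\mu^3=\frac32s_0\left(m_\rho-\frac23\sqrt{s_0}\right),
\ee
which runs from $+0.15$ to $-0.13\GeV^3$ for $s_0$ between $1.05$ and
$1.55\GeV^2$. We count this term as $0\pm0.5$.

For higher dimensions we use
\be
p(x)w(x)=24.6-41x-73.8x^2+172.2x^3-82x^4.
\ee
In QCD, dimensions six and eight couple to the terms $-3x^2$ and $2x^3$ of $w$
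and change the vector rate by about $+2.5\%$ and $-0.9\%$~\cite{ALEPH}. Rescaled
to $pw$, they amount to $20$ and $-25$ units. Only their electromagnetic
analogues survive in $\delta B$. We estimate these with a factor
$\alpha/\alpha_s\simeq0.022$, omitting the further suppression by charge and
color factors. For dimension four we take $m_\rho/m_\tau$ times the error of
dimension three. The sum in quadrature is $0.7$.

For the last term of Eq.~(\ref{master}), write
$\delta B_{\rm mh}=\eta(x)\,dB^-_{\rm mh}$, where the unknown function $\eta$ has
mean $\bar\eta$ and standard deviation $\sigma_\eta$. The Cauchy--Schwarz
inequality gives
\be
\left|\int p\,\delta B_{\rm mh}\right|
  \le41B_{\rm mh}\left(0.02\,|\bar\eta|+0.13\,\sigma_\eta\right)
  =5.2\,|\bar\eta|+34\,\sigma_\eta.
\ee
We allow $\bar\eta=\pm5\%$ and $\sigma_\eta=2\%$, which give $0.7$ in
quadrature. The second allowance is equivalent to displacing the whole
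multihadron spectrum by $3\MeV$, two thirds of the pion mass difference. The
decays $\rho^0\to\eta\gamma$ and $\pi^0\pi^0\gamma$ have no charged partner and
are added separately. Their branching fraction of
$3.5\times10^{-4}$~\cite{PDG} contributes $-0.15$ to Eq.~(\ref{master}).

\section{Hadronic vacuum polarization}

It remains to evaluate $\int(k-p)\,\delta B_{\pi\pi}$. The two-pion spectra are
conventionally related by~\cite{CEN,Davier10}
\be\label{conv}
\frac{dB^0_{\pi\pi}}{dB^-_{\pi\pi}}=\frac1{S_{\rm EW}^{\pi\pi}}\,
  \frac{{\rm FSR}(s)}{G_{\rm EM}(s)}\,\frac{\beta_0^3(s)}{\beta_-^3(s)}
  \left|\frac{F_0(s)}{F_-(s)}\right|^2.
\ee
Here FSR and $G_{\rm EM}$ are the long-distance radiative factors of the neutral
and charged processes, $\beta_{0,-}$ are the pion velocities and $F_{0,-}$ the
isovector form factors. The constant is
$S_{\rm EW}^{\pi\pi}=1.0233(24)$~\cite{CCHH}. It contributes
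\be
\left(\frac1{S_{\rm EW}^{\pi\pi}}-\frac1S\right)(a^\tau-P)=-0.47(26),
\ee
where $a^\tau=532.2(2.8)$ is the value of Ref.~\cite{WP25} with its isospin
correction removed.

Each of the other factors changes the spectrum by some $\delta B_i$. By
Eq.~(\ref{weight}) it contributes
\be\label{ri}
r_i=\Delta a_i-16.8\,b_i+41\,N_i,\qquad
\{\Delta a_i,\ b_i,\ N_i\}=\int\{k,\ 1,\ x-x_\rho\}\,\delta B_i.
\ee
The shifts $\Delta a_i$ are published, and so are the shifts $\Delta B_i$ of
the branching fraction for the inverse conversion~\cite{Davier10,LMR}. The
latter were computed with the $e^+e^-$ spectrum, whose integral is about $24.1$
instead of $25.49$. Therefore $b_i=-1.06\,\Delta B_i$. The numbers are collected
in Table~\ref{tab1}.

\begin{table}[ht]
\begin{tabular}{lrrrrr}\hline\hline
Source&$\Delta a_i$&$\quad\Delta B_i$&$b_i$&$N_i$&$r_i$\\\hline
$G_{\rm EM}$&$-1.67$&$-0.09$&$+0.095$&$-0.006$&$-3.51$\\
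FSR&$+4.67$&$-0.19$&$+0.201$&$+0.002$&$+1.38$\\
Phase space&$-7.88$&$+0.19$&$-0.201$&$+0.003$&$-4.38$\\
$\rho$ width, pion masses&$+4.09$&$-0.22$&$+0.233$&$0$&$+0.18$\\
$\rho$ width, radiation&$-5.91$&$+0.34$&$-0.360$&$0$&$+0.14$\\
$m_{\rho^\pm}-m_{\rho^0}=1\MeV$&$\quad+0.20$&$\quad+0.08$&$\quad-0.085$
  &$\quad-0.0125$&$\quad+1.12$\\\hline\hline
\end{tabular}
\caption{\label{tab1}Corrections before ($\Delta a_i$) and after ($r_i$) the
subtraction. The first two columns are from Ref.~\cite{Davier10} with the
Gounaris--Sakurai line shape, except for $G_{\rm EM}$, which is from
Ref.~\cite{LMR}.}
\end{table}

The small moments $N_i$ are obtained as follows. For the phase space,
$\delta B_i/dB^-=-3\Delta_\pi/(s-4m_\pi^2)$ with
$\Delta_\pi=m_{\pi^\pm}^2-m_{\pi^0}^2$, which implies
\be
N_i=-\frac{3\Delta_\pi}{m_\tau^2}B_{\pi\pi}
  -\left(x_\rho-\frac{4m_\pi^2}{m_\tau^2}\right)b_i=0.003.
\ee
A slowly varying factor gives $N_i\simeq(\langle x\rangle-x_\rho)b_i$. A change
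of the width is centered on the peak, and we take $N_i=0\pm0.01\,b_i$. Lowering
the peak by $\delta m$ gives $N_i\simeq-2B_{\pi\pi}m_\rho\delta m/m_\tau^2$.

The entry for $G_{\rm EM}$ needs one more term, since the argument of $p$ is
$q^2$ and not the two-pion mass used in $a^\tau$. Photons from the decay of the
$\rho$ leave $q^2$ unchanged, but photons from its production raise $x$ by some
amount $(1-x_\rho)\zeta$. The eikonal spectrum for the recoil velocity
$v=(1-x_\rho)/(1+x_\rho)$, with the phase space of the neutrino, gives a mean
shift
\be
\frac\alpha\pi\left(\frac1v\ln\frac{1+v}{1-v}-2\right)(1-x_\rho)
  \int_0^1(1-\zeta)^2d\zeta=2.8\times10^{-4}.
\ee
This adds $-0.007$ to $N_i$, and we give it an error of $100\%$. The published
errors for $G_{\rm EM}$ are $(+0.60,-1.39)$ on $\Delta a_i$ and $(-0.01,+0.03)$
on $\Delta B_i$~\cite{LMR}. We pair them in this order, because additional
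radiation raises both $\tau$ integrals. The symmetrized total error of this
entry is $0.7$. For FSR and the phase space we take $0.3$ and $0.2$ from the
spread of recent evaluations~\cite{WP25,CCHH}.

Table~\ref{tab1} shows the effect of the sum rules. The two width corrections
shrink from $+4.09$ and $-5.91$ to $+0.18$ and $+0.14$. With rounding and the
error of $N_i$, less than a tenth of any width effect survives. The uncertainty
of $4.7$ is thereby reduced to about $0.3$.

We still have to consider the other ways in which the form factors can differ.
In the dispersive representation, the form factor is an Omn\`es function with two
parameters, equivalent to the mass and width of the $\rho$, times a smooth
inelastic factor~\cite{CHS}. For the mass we use
$m_{\rho^\pm}-m_{\rho^0}=0.30(53)\MeV$, obtained from fits with free
normalization~\cite{DMZ}. We enlarge its error to $0.8\MeV$ to cover the
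dependence on the line shape found there. For the inelastic factor we allow
$\delta B_i/dB^-=\pm0.01\,x/x_\rho$. Since $\int kx\,dB^-_{\pi\pi}\simeq85$ and
$\int px\,dB^-_{\pi\pi}\simeq78$, its effect falls from $4.5$ to $0.4$.

These entries also cover the structure-dependent loops of Ref.~\cite{CCHH},
which change $G_{\rm EM}$ under the $\rho$ and leave the threshold region intact.
Any part of them that imitates a shift of the peak is contained in the mass
difference, which was fitted without them.

Finally we add the two-pion part of $2R^{30}+R^{00}$ in Eq.~(\ref{split}), about
which our sum rules say nothing. Its $\omega$ pole is measured through
$\rho$--$\omega$ interference. Evaluations range from $3.2$ to
$3.9$~\cite{DMZ,CHKS,WP25}, and we use $3.5(4)$. As stressed in
Ref.~\cite{MW05}, there can also be a broad term. We estimate it by a second
pole at $M=1.41\GeV$ with the full strength $\epsilon_\omega=2\times10^{-3}$ of
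the first, which gives
$2\epsilon_\omega a^\tau\langle s/(M^2-s)\rangle\simeq0.8$. Mixing also enhances
isospin breaking of second order, which we estimate as
$(3\epsilon_\omega m_\rho/\Gamma_\rho)^2a^\tau\simeq0.5$.

\begin{table}[ht]
\begin{tabular}{lrr}\hline\hline
Term&Value&\quad Error\\\hline
Inclusive factor, $(1/S-1)a^\tau$&$-9.92$&$0.2$\\
Shift of the mean neutrino energy&$+0.10$&\\
Sharing of the $VA$ interference$^*$&$0$&$0.4$\\
Dimension three$^*$&$0$&$0.5$\\
Higher dimensions$^*$&$0$&$0.7$\\
States other than $\pi\pi(\gamma)^*$&$-0.15$&$0.7$\\\hline
Constant factor&$-0.47$&$0.3$\\
$G_{\rm EM}$&$-3.51$&$0.7$\\
FSR&$+1.38$&$0.3$\\
Phase space&$-4.38$&$0.2$\\
$\rho$ width&$+0.32$&$0.3$\\
$\rho$ mass&$+0.34$&$0.9$\\
Inelastic factor$^*$&$0$&$0.4$\\\hline
$\omega$ pole&$+3.50$&$0.4$\\
Broad isoscalar term$^*$&$0$&$0.8$\\
Second order$^*$&$0$&$0.5$\\\hline
Sum&$\quad-12.79$&$2.1$\\\hline\hline
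\end{tabular}
\caption{\label{tab2}Contributions to $\Delta a_\mu$. Errors are added in
quadrature. An asterisk marks an error that is an estimate of natural size.}
\end{table}

Adding the entries of Table~\ref{tab2} and restoring the units, we obtain
\be\label{result}
\Delta a_\mu=-12.8(2.1)\times10^{-10},\qquad
a_\mu^{\pi\pi}=519.4(2.8)_{\rm exp}(2.1)_{\rm th}\times10^{-10}.
\ee
The other channels contribute $187.3(2.2)\times10^{-10}$~\cite{WP25}. The total
is
\be\label{total}
a_\mu^{\rm HVP}=706.7(4.1)\times10^{-10}.
\ee
With the same experimental input, the error is $6.2$ units in Ref.~\cite{WP25}
and $4.9$ units with the correction~(\ref{dmz}).

Equation~(\ref{result}) agrees with Eq.~(\ref{dmz}), although we have not used
the measured width difference on which the latter rests. The result is also
stable under a change of weight. The constant $p=16.8$, which uses only the sum
rule for the rate, moves the central value by $0.1$. It would, however, leave a
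sensitivity of $106\,\bar\eta$ to the multihadron channels in place of
$5.2\,\bar\eta$. If all the starred errors of Table~\ref{tab2} are doubled, the
error of $\Delta a_\mu$ becomes $3.4$, which is still below the consensus
estimate.

\section{Conclusions and Outlook}

We have derived two sum rules, Eq.~(\ref{sumrule}), for isospin breaking between
$\tau$ decay and $e^+e^-$ annihilation. With the weight~(\ref{weight}) they
reduce the dependence of $a_\mu$ on the $\rho$ width difference by more than a
factor of ten. This removes what has been the dominant uncertainty of the
$\tau$-based evaluation. The result~(\ref{total}) is eighteen times more precise
than the estimate of Ref.~\cite{FGG}, at the price of more experimental input.
It is the most precise $\tau$-based value known to us that needs no model for
the width difference.

The derivation assumes the OPE and quark--hadron duality for terms of order
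$\alpha$, and the starred errors are estimates and not rigorous bounds. Taken
alone, Eq.~(\ref{total}) falls short of the precision of the hybrid lattice
result~(\ref{bmw}), although its error is smaller than that of the lattice
average. Equations~(\ref{bmw}) and~(\ref{total}) differ by $1.6\sigma$ and share
data only through the tail of the former, which is less than $5\%$ of its value.
Neglecting this overlap, and without a scale factor, their weighted mean is
$711.7(2.6)\times10^{-10}$.

The error of Eq.~(\ref{total}) is now mainly experimental, so that a new
measurement of the $\tau$ spectrum at Belle~II would improve it directly. Such a
measurement would also sharpen the $\rho$ mass difference and the moment
$\mu^3$. On the theoretical side, the next steps are the electromagnetic
coefficients of dimension six and the coupling of the isoscalar current to two
pions away from the $\omega$ pole.

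\end{document}
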